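\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\DeclareMathOperator{\sech}{sech}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\err}{\mathfrak{e}}
\newcommand{\kk}{\mathsf{k}}
\newcommand{\dirac}{\delta_{x=0}}
\newcommand{\wn}[1]{\|#1\|_{\eta}}

\begin{document}

\title[Asymptotic stability on tadpole and flower graphs]{\bf Asymptotic stability of standing waves on tadpole and flower graphs}
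\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the cubic nonlinear Schr\"odinger equation on a half-line with $N$ equal loops attached at its end point. The linearization at the positive single-lobe symmetric state has infinitely many eigenvalues embedded in the continuous spectrum. Their eigenfunctions are supported on the loops, so that linear perturbations need not decay. We prove that this state is nevertheless asymptotically stable in the energy space at every frequency below a threshold independent of $N$. On the tadpole graph $(N=1)$, where it is the ground state, the perturbation is arbitrary. For $N\geq2$, the perturbation has to be the same on all loops. No spectral or genericity hypothesis is made. The main tool is a nonlinear Fermi golden rule for all embedded modes at once, in the form of a quadratic observability inequality in $H^{-1}$.
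\end{abstract}

\maketitle

\section{Introduction}

The {\bf \em flower graph} $\Gamma_N$ is obtained by gluing both ends of $N$ copies of $[-\pi,\pi]$ to the end point of a half-line, which we call the tail. The graph $\Gamma_1$ is the {\bf \em tadpole graph}. We consider the focusing cubic nonlinear Schr\"odinger (NLS) equation
\begin{equation}\label{nls}
i\Psi_t+\Delta\Psi+2|\Psi|^2\Psi=0
\end{equation}
on $\Gamma_N$ with the Neumann--Kirchhoff conditions at the vertex. It is globally well-posed in the space $H^1_C(\Gamma_N)$ of continuous $H^1$ functions, and it conserves the energy and the mass $\|\Psi\|^2_{L^2}$ \cite{CFN17}.

\begin{definition}
A function on $\Gamma_N$ is symmetric if its restrictions to the $N$ loops coincide. A symmetric function is even if it is even on $[-\pi,\pi]$. It is odd if it is odd on $[-\pi,\pi]$ and vanishes on the tail.
\end{definition}

The flow preserves symmetry, and every function on the tadpole graph is symmetric. Each symmetric function is the sum of an even function and an odd function.

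A {\bf \em standing wave} is a solution $e^{i\lambda t}\Phi$ with $\lambda>0$ and $-\Delta\Phi+\lambda\Phi=2\Phi^3$. Standing waves on the tadpole graph were studied in \cite{CFN15,NPS}. Kairzhan, Marangell, Pelinovsky and Xiao proved that for all $N\geq1$ and $\lambda>0$ there is exactly one positive even profile $\Phi_\lambda$ which decreases from the midpoints of the loops to infinity. They also proved that its mass $\mu(\lambda)=\|\Phi_\lambda\|^2_{L^2}$ increases from $0$ to $\infty$, with
\begin{equation}\label{slope}
\mu'(\lambda)>0;
\end{equation}
see Theorem 1 and Lemmas 2.1, 2.2 in \cite{KMPX}, where $\omega=-\lambda$. This is the {\bf \em positive single-lobe symmetric state}. It is the ground state at every mass if $N=1$ \cite{AST,KMPX}. If $N\geq2$, it is orbitally stable until it undergoes a symmetry-breaking bifurcation \cite{KMPX}. We refer to \cite{ACT,KNP} for later work on the stationary problem and to \cite{CN} for recent results on the dynamics.

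Orbital stability does not tell whether a perturbed wave relaxes to a standing wave. This question of {\bf \em asymptotic stability} on graphs was posed in \cite{Noja}. It was addressed in \cite{LZ} for star graphs and special nonlinearities. For the equation \eqref{nls} on $\Gamma_N$ there are two further obstacles.

The first one is the cubic power. On the line, the cubic soliton has a threshold resonance. It is asymptotically stable in weighted spaces \cite{CP}, but not in $H^1$, because even two-soliton breathers come arbitrarily close to it. The same therefore holds for the half-soliton on the Neumann half-line, which is the rescaled limit of $\Phi_\lambda$ as $\lambda\to0$. On the line, stability in $H^1$ has been recovered by changing the nonlinearity \cite{CM,Martel,Rialland}.

The second obstacle is more serious. Odd linear waves never leave the loops \cite{AAN}, and the linearization at $\Phi_\lambda$ has infinitely many internal modes. Internal modes can lose energy through a nonlinear resonance with the continuous spectrum, known as the {\bf \em Fermi golden rule} \cite{BP,Sigal,SW}. The theory built on this mechanism, see \cite{Cuccagna,Germain}, deals with finitely many modes and usually assumes that certain coupling constants are nonzero. On $\Gamma_N$, the coupling constants tend to zero at high frequency, and the combination frequencies cluster.

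We overcome both obstacles without additional hypotheses. The following theorem is our main result. It is proved in Section \ref{sec-nonlinear}.

\begin{theorem}\label{thm-main}
There is an absolute constant $\lambda_*>0$ with the following property. For all $N\geq1$ and $\lambda_0\in(0,\lambda_*)$ there are $\delta_*,C>0$ such that, if $\Psi(0)\in H^1_C(\Gamma_N)$ is symmetric and
$$
\delta:=\|\Psi(0)-\Phi_{\lambda_0}\|_{H^1}\leq\delta_*,
$$
then there exist $\lambda_+$ with $|\lambda_+-\lambda_0|\leq C\delta$ and a real $C^1$ function $\theta$ with $\theta'(t)\to\lambda_+$ for which
$$
e^{-i\theta(t)}\Psi(t)\to\Phi_{\lambda_+}\quad\text{as }t\to+\infty,
$$
uniformly on compact subsets of $\Gamma_N$. The odd part of the solution satisfies
\begin{equation}\label{odd-decay}
\int_{\R}\|\Psi_{\rm odd}(t)\|^4_{H^{-1}(-\pi,\pi)}\,dt\leq C\delta^2.
\end{equation}
\end{theorem}

\begin{corollary}
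On the tadpole graph, every ground state of mass less than $\mu(\lambda_*)$ is asymptotically stable with respect to arbitrary small perturbations in $H^1_C(\Gamma_1)$.
\end{corollary}

\begin{remark}
Since $\lambda_*$ is independent of $N$, Theorem \ref{thm-main} is not confined to small mass or to states near the half-soliton. By Section \ref{sec-short}, $\Phi_\lambda^2>\lambda/2$ on the loops, so that $\mu(\lambda)>\pi N\lambda$.
\end{remark}

The proof rests on two results about the linearized equation
\begin{equation}\label{lin}
\cL_\lambda y:=-iy_t-y_{xx}+\lambda y-4\Phi_\lambda^2y-2\Phi_\lambda^2\bar y=0 .
\end{equation}
Let $\sigma_1,\sigma_3$ be the Pauli matrices. If \eqref{lin} is written for the vector $(y,\bar y)$, the time dependence $e^{-i\tau t}$ leads to the spectral problem
\begin{equation}\label{spec}
(H-\tau\sigma_3)Y=0,\qquad H:=-\partial_x^2+\lambda-4\Phi_\lambda^2-2\Phi_\lambda^2\sigma_1,\qquad Y=(f,g).
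\end{equation}
The continuous spectrum is $\{|\tau|\geq\lambda\}$, and $\sigma_1$ maps solutions for $\tau$ to solutions for $-\tau$. Let $c$ be the mean value of $\lambda-4\Phi_\lambda^2$ over a loop. Parts (i) and (ii) of the next theorem are proved in Sections \ref{sec-even} and \ref{sec-odd}, respectively.

\begin{theorem}\label{thm-spectrum}
Let $N\geq1$ and $\lambda\in(0,\lambda_*)$.
\begin{itemize}
\item[(i)] The problem \eqref{spec} has no nonzero even $L^2$ solution for real $\tau\neq0$, and no nonzero even bounded solution for $\tau=\pm\lambda$.
\item[(ii)] The odd subspace has a Riesz basis of eigenfunctions, with the real eigenvalues $\pm\tau_n$, $n\geq1$, where $\tau_n=n^2+c+O(\lambda^2)$ uniformly in $n$ and $N$.
\end{itemize}
\end{theorem}

Thus the loops remove the threshold resonance of the cubic soliton without creating an even internal mode. In exchange, they produce infinitely many embedded eigenvalues.

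An odd perturbation $u$ drives the even part of the solution through the source $2\Phi_\lambda q$, where $q=u^2+2|u|^2$. For $\tau\geq1$, let $\Theta_\tau$ be the bounded even solution of \eqref{spec} whose first component equals $1$ at the midpoint of the loop (see Lemma \ref{lem-wkb}). Fix a smooth even real function $P(\tau)$ equal to $1$ for $|\tau|\leq1$ and to $0$ for $|\tau|\geq\frac32$. With $\hat q(\tau)=\int e^{i\tau t}q\,dt$, we define the {\bf \em radiation amplitude} $\cR_\lambda q$, a function of time, by
\begin{equation}\label{rad}
\widehat{\cR_\lambda q}(\tau)=1_{\tau>0}\,(1-P(\tau))\int_0^\pi 2\Phi_\lambda\,\Theta_\tau\cdot\big(\hat q(\tau),\hat{\bar q}(\tau)\big)\,dx .
\end{equation}
Our last result says that every odd linear wave radiates, with a uniform lower bound. It is proved in Section \ref{sec-odd}.

\begin{theorem}\label{thm-fgr}
Let $N\geq1$, $K\geq1$, and let $\lambda$ range over a compact subset of $(0,\lambda_*)$. There is $C>0$ such that every odd solution $u\in C(\R,L^2)$ of \eqref{lin} satisfies
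$$
\|u(0)\|^2_{H^{-1}}\leq C\,\big\|\langle t\rangle^{-K}\cR_\lambda(u^2+2|u|^2)\big\|_{L^2(\R)} .
$$
\end{theorem}

The space $H^{-1}$ appears for a simple reason. If $U$ solves the free Schr\"odinger equation and $u=U_x$, then $(i\partial_t+\partial_x^2)U^2=2u^2$. Hence the radiation at the frequencies $\tau_n+\tau_m$ is governed by the square of the primitive of $u$ at the vertex, and a square cannot be small through cancellations. This norm is exactly strong enough for the nonlinear problem. We arrange the proof so that the errors are of the size $\|u\|^4_{L^2}$, and then use
\begin{equation}\label{interp}
\|u\|^4_{L^2}\lesssim\|u\|^2_{H^1}\|u\|^2_{H^{-1}} .
\end{equation}
The radiation on the tail is controlled by the virial method of Kowalczyk, Martel and Mu\~noz \cite{KMM}, combined with a smoothing estimate as in the work of Cuccagna and Maeda \cite{CM}.

\begin{remark}
We do not treat $\lambda\geq\lambda_*$, or non-symmetric perturbations for $N\geq2$. In the latter case the quadratic mechanism degenerates. If one odd mode is placed on the $j$-th loop with the amplitude $e^{i\pi j/N}$, $1\leq j\leq N$, then the second harmonics cancel at the vertex.
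\end{remark}

\section{The linearized problem in the even subspace}\label{sec-even}

Here we prove Theorem \ref{thm-spectrum}(i) and obtain two estimates for the inhomogeneous problem. Even functions are identified with functions on $[0,\infty)$, where $[0,\pi]$ is half of a loop and $[\pi,\infty)$ is the tail. The boundary conditions become
\begin{equation}\label{bc}
y'(0)=0,\qquad y(\pi-)=y(\pi+),\qquad 2Ny'(\pi-)=y'(\pi+).
\end{equation}
Norms on $[0,\infty)$ refer to the Lebesgue measure. In Sections \ref{sec-even} and \ref{sec-odd}, constants are independent of $N$ and $\lambda$ unless stated otherwise, and $\lambda_*$ is decreased finitely many times. We often write $\Phi$ for $\Phi_\lambda$.

\subsection{The standing wave at small frequency}\label{sec-short}

Write $\Phi(x)=\sqrt\lambda\,\varphi(\sqrt\lambda x)$ and $\ell=\pi\sqrt\lambda$. Then $\varphi''=F(\varphi):=\varphi-2\varphi^3$, and $\varphi(y)=\sech(y-\ell+y_0)$ on the tail, with $y_0>0$. Set
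$$
S=\sech y_0,\qquad T=\tanh y_0 .
$$
On $[0,\ell]$ we have $\varphi'^2-\varphi^2+\varphi^4=-(1-\frac1{4N^2})S^2T^2<0$, hence $0<\varphi<1$. The even function $h=\varphi''$ solves $h''=F'(\varphi)h+F''(\varphi)(\int_0^yh)^2$. Therefore $h(y)=h(0)[1+\frac12F'(S)y^2+O(\ell^4)]$, and
$$
\varphi'(\ell-)=\ell F(S)\big[1-\tfrac13F'(S)\ell^2+O(\ell^4)\big].
$$
Since $F(S)=-S(1-2T^2)$, the condition $2N\varphi'(\ell-)=-ST$ reads
\begin{equation}\label{match}
2N\ell\,(1-2T^2)=T\big[1+\tfrac13F'(S)\ell^2+O(\ell^4)\big].
\end{equation}
As $2N\geq2$, it follows that
\begin{equation}\label{T-range}
\tfrac32\ell\leq T<\tfrac1{\sqrt2},\qquad \tfrac12<S^2<1 .
\end{equation}
In the original variables, $\Phi(\pi)^2=\lambda S^2$ and $\Phi/\Phi(\pi)=1+O(\lambda)$ in every $C^j[-\pi,\pi]$. Moreover,
\begin{equation}\label{p-c}
p:=\frac{\Phi'(\pi-)}{\Phi(\pi)}=\pi\lambda(1-2S^2)+O(\lambda^2),\qquad c=\lambda(1-4S^2)+O(\lambda^2).
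\end{equation}

Let $L_+=-\Delta+\lambda-6\Phi^2$ and $L_-=-\Delta+\lambda-2\Phi^2$. The operator $L_-$ is nonnegative, and its kernel is spanned by $\Phi$. The form of $L_+$ is positive on nonzero functions which vanish at the vertex. Indeed, $6\Phi^2<\frac14$ on the loops, and $-\Phi'$ is a positive solution of $L_+y=0$ on the tail. Since $\langle L_+\Phi,\Phi\rangle<0$, the operator $L_+$ has one negative eigenvalue and is invertible. In particular, $\Phi_\lambda$ is smooth in $\lambda$, and $L_+\partial_\lambda\Phi=-\Phi$. Together with \eqref{slope}, these are the hypotheses of the orbital stability theory \cite{GSS,Weinstein}. With $\delta$ as in Theorem \ref{thm-main} and sufficiently small, it gives
\begin{equation}\label{orbital}
\sup_{t\in\R}\,\inf_{\theta\in\R}\|\Psi(t)-e^{i\theta}\Phi_{\lambda_0}\|_{H^1}\leq C(N,\lambda_0)\,\delta .
\end{equation}

\subsection{Proof of Theorem \ref{thm-spectrum}(i)}\label{sec-evans}

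In this subsection we use the rescaled variable $y$ and measure $\tau$ in units of $\lambda$. It suffices to take $\tau>0$. With $\kappa_\pm=\sqrt{1\pm\tau}$, the system \eqref{spec} is
$$
Y''=VY,\qquad V=\operatorname{diag}(\kappa_-^2,\kappa_+^2)-\varphi^2(4+2\sigma_1).
$$
On the tail it has the classical solutions \cite{Kaup}
\begin{equation}\label{jost}
Y_-=e^{-\kappa_-(y-\ell)}\begin{pmatrix}-(\kappa_--\varphi'/\varphi)^2\\ \varphi^2\end{pmatrix},\qquad
Y_+=e^{-\kappa_+(y-\ell)}\begin{pmatrix}\varphi^2\\-(\kappa_+-\varphi'/\varphi)^2\end{pmatrix}.
\end{equation}
The Wronskian $Y'\cdot\tilde Y-Y\cdot\tilde Y'$ is a symplectic form on the four-dimensional space of solutions on the tail, and it vanishes on the pairs $(Y_-,Y_+)$ and $(\overline{Y_-},Y_+)$. Counting dimensions gives the following property.

\smallskip
\noindent{\bf (W)} A solution whose Wronskians with $Y_-$, $\overline{Y_-}$ and $Y_+$ vanish lies in the span of $Y_-,Y_+$ if $0\leq\tau\leq1$, and is a multiple of $Y_+$ if $\tau>1$.
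\smallskip

This applies to $L^2$ solutions. It also applies to bounded solutions at $\tau=1$, for which $f''\in L^1$ and hence $f'\to0$.

Let $\tau$ lie in a bounded subset of $\mathbb C$. Even solutions on the loop satisfy $Y'=XY$, where $X'=V-X^2$ and $X(0)=0$. From now on, $V$ denotes the value at $y=\ell$. Since $\varphi(y)^2=S^2+SF(S)(y^2-\ell^2)+O(\ell^4)$, we find
$$
X(\ell)=\ell V-\tfrac13\ell^3\big[V^2-2SF(S)(4+2\sigma_1)\big]+O(\ell^5).
$$
By \eqref{match}, a solution on the tail extends to an even solution if and only if the vector
\begin{equation}\label{defect}
DY:=(1-2T^2)\big[2NX(\ell)Y-Y'\big]=T\big[V-\ell^2V_1+O(\ell^4)\big]Y-(1-2T^2)Y'
\end{equation}
vanishes at $y=\ell+$. Here $3V_1=V^2-2SF(S)(4+2\sigma_1)-F'(S)V$.

Let $D_0Y=TVY-(1-2T^2)Y'$ be the leading part of \eqref{defect}. Substituting \eqref{jost} gives
$$
D_0Y_-=(\beta_-+\tau\alpha_-,\ \beta_-),\qquad D_0Y_+=(\beta_+,\ \beta_+-\tau\alpha_+),
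$$
where $\alpha_\pm=\kappa_\pm(1+T\kappa_\pm)$ and $\beta_\pm=S^2[\alpha_\pm+2T^2(\kappa_\pm+T)]$. The identities $\kappa_+^2-\kappa_-^2=2\tau$ and $(\kappa_++\kappa_-)^2=2+2\kappa_+\kappa_-$ then yield
\begin{equation}\label{evans0}
\det(D_0Y_-,D_0Y_+)=-\tau^2E_0,\qquad E_0:=\alpha_-\alpha_++2S^2T^3(\kappa_-+\kappa_++2T).
\end{equation}
Thus $E(\tau):=\det(DY_-,DY_+)=-\tau^2E_0+O(T\ell^2)$. We distinguish four ranges of $\tau$.

\emph{The range $0<\tau\leq\frac12$.} The function $E$ is analytic and even in the unit disc. It vanishes at $0$, because $(\varphi,-\varphi)$ is an even decaying solution there. By the Schwarz lemma, $E=-\tau^2[E_0+O(\ell^2)]$. This is nonzero, since $E_0\geq\kappa_-\kappa_+\geq\frac12$.

\emph{The range $\frac12\leq\tau\leq1$.} If $E(\tau)=0$, then $\kappa_-+T^3\lesssim T\ell^2$. Hence $T\lesssim\ell$ and $\kappa_-\lesssim\ell^3$. At $T=\kappa_-=0$ we have $Y_-=(0,1)$, $D_0Y_-=0$ and $D_0Y_+=(\sqrt2,0)$. The lower right entry of $3V_1$ at this point is $8+8-10=6$. Consequently,
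$$
-E(\tau)=\tau^2E_0-2\sqrt2\,T\ell^2+O(T\ell^3)\geq2\sqrt2\,T(T^2-\ell^2)-O(T\ell^3).
$$
The right-hand side is positive by \eqref{T-range}, which is a contradiction.

\emph{The range $\tau\geq\tau_*$, where $\tau_*$ is a large absolute constant.} Suppose that an even solution is a multiple of $Y_+$ on the tail, with $g(\ell)=1$. By \eqref{jost} and \eqref{bc}, we have $g'<0$ and $|f|+|f'|/\kappa_+\lesssim1$ at $\ell-$. The first equation gives $\|f\|_\infty\lesssim1+\|g\|_\infty$ on $[0,\ell]$. Let $g_0=\cosh(\kappa_+y)/\cosh(\kappa_+\ell)$. The second equation and the maximum principle give
$$
|g-g_0|\lesssim\kappa_+^{-2}(1+\|g\|_\infty)(1-g_0).
$$
Hence $\|g\|_\infty\lesssim1$ and $g'(\ell-)=g_0'(\ell)[1+O(\kappa_+^{-2})]>0$, which is a contradiction.

\emph{The range $1<\tau\leq\tau_*$.} The first component of $DY_+$ is $\beta_++O(\ell^2)$, and $\beta_+\geq\frac12$. Thus $DY_+\neq0$.

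In view of (W), this proves Theorem \ref{thm-spectrum}(i). \qed

\subsection{The inhomogeneous problem}

We return to the original variables. The first lemma gives a localized response to a source on the loop. The price is that one boundary condition at $x=0$ is dropped.

Let $\Re\tau\geq\frac12$, $|\Im\tau|\leq\frac14$ and $\kappa=\sqrt{\tau+\lambda}$. Let $J=(J_1,J_2)$ be the multiple of $Y_+$ with $J_2(\pi)=1$. By \eqref{jost},
\begin{equation}\label{J}
|J|+\frac{|J'|}{|\kappa|}\lesssim e^{-\Re\kappa\,(x-\pi)},\qquad
|J_1(\pi)|+\frac{|J_1'(\pi)|+|J_2'(\pi)+\kappa|}{|\kappa|}\lesssim\frac{\lambda}{|\tau|}.
\end{equation}

\begin{lemma}\label{lem-solver}
For every $G=(G_1,G_2)\in L^2(0,\pi)$ there is a unique $Z=Z(\tau)G=(f,g)$ which solves $(H-\tau\sigma_3)Z=G$ on $(0,\pi)$, equals $g(\pi)J$ on the tail, and satisfies \eqref{bc} except for the condition $f'(0)=0$. It is analytic in $\tau$, and
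\begin{equation}\label{Z-bounds}
|\tau|^{1/2}|Z|+|Z'|+|\tau|^{3/4}|Z-(f_0,0)|\lesssim e^{-x/2}\|G\|_{L^2},
\end{equation}
where $f_0(x)=-\tau^{-1/2}\int_x^\pi\sin(\sqrt\tau(y-x))G_1(y)\,dy$ for $x<\pi$ and $f_0=0$ on the tail. The $\lambda$-derivatives of $Z$, $Z'$ and $Z-(f_0,0)$ obey the same bounds, with constants that depend on $N$ and are locally uniform in $\lambda$.
\end{lemma}

\begin{proof}
The conditions at $\pi-$ are
$$
f=J_1g,\qquad 2Nf'=J_1'g,\qquad 2Ng'+\kappa g=(J_2'+\kappa)g .
$$
First omit their right-hand sides, the terms with $\Phi^2$, and the term $\lambda f$. Then $f=f_0$, and $g$ solves a Neumann--Robin problem for $-\partial_x^2+\kappa^2$. Its Green function is $O(|\kappa|^{-1}e^{-\Re\kappa|x-y|})$ and has a bounded derivative, uniformly in $N$. So \eqref{Z-bounds} holds in this case. By \eqref{J}, the omitted terms define an operator on $C[0,\pi]$ of norm $O(\lambda|\tau|^{-1/2})$, which maps into $C^1[0,\pi]$ with norm $O(\lambda)$. The Neumann series gives the result, and it can be differentiated in $\lambda$.
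\end{proof}

We understand equations with sources at $x=0$ in the weak sense associated with \eqref{bc}. Thus $(H-\tau\sigma_3)Z=G-f'(0)\dirac e_1$, where $e_1,e_2$ is the standard basis of $\mathbb C^2$.

Given $N$ and $\lambda_0$, fix a real $\zeta\in C_c^\infty(0,\pi)$ such that $\int\zeta\Phi\neq0$ and $\int\zeta\partial_\lambda\Phi\neq0$ at $\lambda_0$. This is possible because $L_+\partial_\lambda\Phi=-\Phi$. Let $\cG$ be the span of $(\Phi,-\Phi)$ and $(\partial_\lambda\Phi,\partial_\lambda\Phi)$. The operator $H-\tau\sigma_3$ maps $\cG$ into $\sigma_3\cG$, and onto it if $\tau\neq0$. For $\lambda$ near $\lambda_0$, let $\Pi$ be the projection onto $\cG$ defined by $\int\zeta(Y-\Pi Y)=0$.

The second lemma shows that a point source in the propagating component must be small if the solution is localized.

\begin{lemma}\label{lem-apriori}
Let $\lambda=\lambda_0$, $R>\pi$ and $\tau\geq0$. Let $Y\in H^1(0,\infty)$ have bounded support and satisfy
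$$
(H-\tau\sigma_3)Y=G+s\,\dirac e_1+\kk,\qquad\int\zeta Y=0,
$$
where $\kk\in\sigma_3\cG$, $s\in\mathbb C$, and $s=0$ if $\tau<\frac12$. Here $G$ is an $L^1$ function plus a point mass at $0$, with total variation $\|G\|$. Then
$$
|s|+\|Y\|_{H^1(0,R)}\leq C(N,\lambda_0,R)\,\|G\| .
$$
The same holds for $\tau\leq0$, with $|\tau|$ and $e_2$ in place of $\tau$ and $e_1$ in the conditions on the point source.
\end{lemma}

\begin{proof}
If $\tau>0$, write $\kk=(H-\tau\sigma_3)Y_0$ with $Y_0\in\cG$.

Let $\tau\geq\frac12$. The function $\tilde Y=Y-Y_0=(f,g)$ decays exponentially and solves the equation without $\kk$. Moreover, $Y=(1-\Pi)\tilde Y$. We integrate the equation for $f$ inward from infinity, noting that $f'$ is divided by $2N$ at $\pi$. For $g$ we use the Green function of $-\partial_x^2+\kappa^2$ with the conditions \eqref{bc}. Both kernels and their $x$-derivatives are bounded uniformly in $N$ and $\tau$. Hence
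$$
|s|+\|\tilde Y\|_{W^{1,\infty}}\lesssim\|G\|+\|\Phi^2\|_{L^1(0,\infty)}\|\tilde Y\|_\infty .
$$
The last term is absorbed, since $\|\Phi^2\|_{L^1(0,\infty)}\lesssim\sqrt\lambda$.

Let $0\leq\tau<\frac12$ and put $\xi=(Y(0),\kk)\in\mathbb C^2\times\sigma_3\cG$. Let $Y_\xi$ solve $(H-\tau\sigma_3)Y_\xi=\kk$ with \eqref{bc} and $Y_\xi(0)=Y(0)$. Then $Y-Y_\xi=O(\|G\|)$ in $W^{1,\infty}(0,R)$. Green's formula on the tail shows that the quantities
\begin{equation}\label{functionals}
\int\zeta Y_\xi,\qquad (Y_\xi'\cdot\tilde J-Y_\xi\cdot\tilde J')(\pi+)-\int_\pi^\infty\kk\cdot\tilde J,\qquad\tilde J\in\{Y_-,\overline{Y_-},Y_+\},
\end{equation}
are $O(\|G\|)$. They are linear in $\xi$ and continuous in $\tau\in[0,\frac12]$. By compactness, it suffices to show that for each such $\tau$ they all vanish only if $\xi=0$.

If they vanish, the Wronskians of $Y_\xi$ with each $\tilde J$ tend to zero at infinity. For $\tau>0$, property (W) and Theorem \ref{thm-spectrum}(i) give $Y_\xi=Y_0$. Then $\int\zeta Y_0=0$ gives $Y_0=0$.

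For $\tau=0$, write $Y_\xi=(y_1+y_2,y_1-y_2)$, so that $L_+y_1=c_1\Phi$ and $L_-y_2=c_2\partial_\lambda\Phi$. On the tail, $Y_\pm$ span the same space as $(\Phi',\Phi')$ and $(\Phi,-\Phi)$. Green's formula on the graph for $y_2$ and $\Phi$ gives $c_2\mu'(\lambda)=0$. Hence $c_2=0$ and $y_2$ is a multiple of $\Phi$. Next, $y_1+c_1\partial_\lambda\Phi$ is a multiple of $\Phi'$ on the tail, so it lies in $\ker L_+=\{0\}$. The condition $\int\zeta Y_\xi=0$ now gives $\xi=0$.
\end{proof}

\section{The Fermi golden rule for the odd modes}\label{sec-odd}

Here we prove Theorem \ref{thm-spectrum}(ii) and Theorem \ref{thm-fgr}. The main step is to show that the coupling of the modes $n$ and $m$ to the continuous spectrum is asymptotically a function of $\tau_n+\tau_m$ divided by $nm$.

\subsection{Solutions on the loop}

On $[-\pi,\pi]$ write $H=-\partial_x^2+c+U_0+U_1\sigma_1$. By Section \ref{sec-short}, the functions $U_0=O(\lambda^2)$ and $U_1=O(\lambda)$ are even, and these bounds hold in every $C^j$. Since $U_0$ has zero mean, the function $A_1(x):=\frac12\int_0^xU_0$ vanishes at $\pm\pi$. We call $\bA:[-\pi,\pi]\to\mathbb C^2$ a \emph{$k$-amplitude} if $\bA(-x)=\overline{\bA(x)}$ and
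$$
\bA=(1-iA_1/k)e_1+O(\lambda k^{-2})\ \text{ in }C^4,\qquad\Im\bA(\pi)=O(\lambda k^{-3}).
$$

\begin{lemma}\label{lem-wkb}
{\rm (a)} For each $n\geq1$, the problem \eqref{spec} has a real eigenvalue $\tau_n=n^2+c+O(\lambda^2)$ with a real odd eigenfunction
$$
Y_n=(f_n,g_n)=\Im(e^{inx}\bA_n)+r_n,\qquad|r_n|+|r_n'|/n\lesssim\lambda n^{-3}e^{-n(\pi-|x|)/3},
$$
where $\bA_n$ is an $n$-amplitude.

{\rm (b)} For $\tau=k^2+c\geq1$, the solution $\Theta_\tau$ exists and is unique. On the loop, $\Theta_\tau=\Re(e^{ikx}\bA)+r$, where $\bA$ is a $k$-amplitude and $\|r\|_{L^1}\lesssim\lambda k^{-3}$.
\end{lemma}

\begin{proof}
Let $\tau=k^2+c$ with $k\geq\frac12$. The series $e^{ikx}\sum_j(ik)^{-j}(A_j,B_j)$ is a formal solution if $A_0=1$, $B_0=B_1=0$, and
\begin{align*}
2A_{j+1}'&=-A_j''+U_0A_j+U_1B_j,\qquad A_{j+1}(0)=0,\\
2B_{j+2}&=-2B_{j+1}'-B_j''+(2c+U_0)B_j+U_1A_j .
\end{align*}
The coefficients are real, have the parity $(-1)^j$, and are $O(\lambda)$ for $j\geq1$. Truncate the series so that the residual is $O(\lambda k^{-10})$. We remove the residual by a correction whose first component has zero Cauchy data at $0$ and whose second component vanishes at $\pm\pi$. This problem is solved by a Neumann series in $U_0,U_1$, and each derivative of the correction costs at most a factor $k$. We obtain an exact solution $W_k=e^{ikx}\bA$, continuous in $k$, where $\bA$ is a $k$-amplitude. Its first component equals $1$ at $x=0$.

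The same Neumann series, in the supremum norm with the weight $e^{k(\pi-|x|)/2}$, gives a real even solution $\Xi_k^+$ and a real odd solution $\Xi_k^-$ with $f(0)=f'(0)=0$ and $g(\pi)=1$. They satisfy
$$
|\Xi^\pm_k|+|(\Xi^\pm_k)'|/k\lesssim e^{-k(\pi-|x|)/2},\qquad|f|+|f'|/k\lesssim\lambda k^{-2}.
$$
For $\Xi_k^+$ we also have $g'(\pi)=\tilde\kappa\tanh(\pi\tilde\kappa)+O(\lambda/k)$, where $\tilde\kappa^2=k^2+2c$.

(a) Subtract from $\Im W_k$ the multiple of $\Xi_k^-$ which cancels its second component at $\pi$. The coefficient is $O(\lambda k^{-2}|\sin\pi k|+\lambda k^{-3})$. The first component at $\pi$ is then
$$
[1+O(\lambda k^{-2})]\sin\pi k+O(\lambda k^{-3}),
$$
which vanishes at some $k=n+O(\lambda n^{-3})$. This gives $Y_n$. Testing the first equation with $\sin nx$, we get
$$
(\tau_n-n^2-c)\int f_n\sin nx=\int(U_0f_n+U_1g_n)\sin nx=O(\lambda^2).
$$

(b) An even solution $\Theta$ is bounded if and only if its Wronskian with $J$ vanishes on the tail, that is,
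\begin{equation}\label{theta-bc}
J(\pi)\cdot\Theta'(\pi-)-\tfrac1{2N}J'(\pi)\cdot\Theta(\pi)=0 .
\end{equation}
The normalized even solutions are $\Re W_k+s\,\Xi_k^+$. By \eqref{J}, the left-hand side of \eqref{theta-bc} is $O(\lambda/k)$ for $\Re W_k$ and is $\gtrsim k$ for $\Xi_k^+$. Hence $s$ is uniquely determined, and $s=O(\lambda k^{-2})$.
\end{proof}

By part (a), $\sum_n\|Y_n-\sin(nx)e_1\|^2_{L^2}\lesssim\lambda^2$. Therefore $\{Y_n,\sigma_1Y_n\}_{n\geq1}$ is a Riesz basis of the odd subspace. This proves Theorem \ref{thm-spectrum}(ii). Every odd solution of \eqref{lin} has the form
\begin{equation}\label{expansion}
u=\sum_{n\geq1}\big(a_ne^{-i\tau_nt}f_n+\bar a_ne^{i\tau_nt}g_n\big),\qquad
\|u\|^2_{L^2}\asymp\sum|a_n|^2,\qquad\|u\|^2_{H^{-1}}\lesssim\sum\frac{|a_n|^2}{n^2}.
\end{equation}
The last bound follows by interpolation between $L^2$ and $H^{-2}$, using $Y_n=\tau_n^{-1}\sigma_3HY_n$.

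We record three facts for later use. First, Green's formula and \eqref{theta-bc} show that in Lemma \ref{lem-solver}, for real $\tau\geq1$,
\begin{equation}\label{duality}
f'(0)=\int_0^\pi G\cdot\Theta_\tau\,dx .
\end{equation}

Second, call a Fourier multiplier in time \emph{regular} if its symbol is bounded together with all its derivatives. The symbol may take values in the bounded operators between two Hilbert spaces. Such a symbol acts boundedly on $H^{-K}(\R_\tau)$ for each $K$. Hence a regular multiplier is bounded for the norm $\|\langle t-s\rangle^{-K}\,\cdot\,\|_{L^2_t}$, uniformly in $s$. By \eqref{duality}, Lemma \ref{lem-solver} and Cauchy's estimates, $\cR_\lambda$ and its $\lambda$-derivatives are regular.

Third, we use the periodic Strichartz estimate \cite{Bourgain,Zygmund}. For $2\pi$-periodic functions of $x$, on a time interval of length at most $2$ containing $s$, it states that
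\begin{equation}\label{strichartz}
\|y\|_{L^\infty_tL^2_x\cap L^4_{t,x}}\lesssim\|y(s)\|_{L^2}+\|iy_t+y_{xx}\|_{L^1_tL^2_x+L^{4/3}_{t,x}} .
\end{equation}
It applies to odd functions on the graph. In particular, the series \eqref{expansion} converges in $L^4_{t,x}$, uniformly on unit time intervals.

\subsection{The coupling coefficients}

Let $q=u^2+2|u|^2$ with $u$ as in \eqref{expansion}. The terms of $(q,\bar q)$ which contain no conjugated amplitude are $\sum_{n,m}a_na_me^{-i(\tau_n+\tau_m)t}Q_{nm}$, where
$$
Q_{nm}=(f_nf_m+f_ng_m+g_nf_m,\ \ g_ng_m+f_ng_m+g_nf_m).
$$
With $p$ from \eqref{p-c} and $k=\sqrt{\tau-c}$, set
$$
\gamma_{nm}=\int_{-\pi}^\pi\frac{\Phi}{\Phi(\pi)}\,Q_{nm}\cdot\Theta_{\tau_n+\tau_m}\,dx,\qquad M(\tau)=k\sin\pi k-p\cos\pi k .
$$

\begin{lemma}\label{lem-coupling}
For $n\geq m\geq1$ and $\tau=\tau_n+\tau_m$,
$$
\gamma_{nm}=\frac{(-1)^{n+m}}{nm}\left[M(\tau)+O\Big(\frac{\lambda(1+k|\sin\pi k|)}{m}\Big)\right].
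$$
\end{lemma}

\begin{proof}
We have $k^2=n^2+m^2+O(\lambda)$. Hence $d:=k-n$ satisfies $0<d\leq m/2$ and $d\lesssim m^2/n$, and $|k\pm n\pm m|\geq m/2$ for all choices of signs. A term is called negligible if it is
$$
O\big(\lambda n^{-1}m^{-2}+\lambda m^{-2}|\sin\pi k|\big).
$$

\emph{Step 1: the high modes.} Insert the formulas of Lemma \ref{lem-wkb}. The remainders $r$ and $r_n$ contribute $O(\lambda n^{-3})$. Consider a term containing an amplitude which is $O(\lambda n^{-2})$ in $C^1$. If it also contains $r_m$, it is $O(\lambda n^{-2}m^{-4})$. Otherwise it oscillates with the frequencies $\pm k\pm n\pm m$, and an integration by parts bounds it by $O(\lambda n^{-2}m^{-1})$. All these terms are negligible.

We may therefore drop $g_n$ and the second component of $\Theta_\tau$. We may also replace $f_n$ by $\sin nx-n^{-1}A_1\cos nx$, and the first component of $\Theta_\tau$ by $\cos kx+k^{-1}A_1\sin kx$. Up to negligible terms,
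\begin{equation}\label{step1}
2\gamma_{nm}=\int_{-\pi}^\pi\Big[\sin(k+n)x-\sin dx+A_1\big(\tfrac1k-\tfrac1n\big)\cos dx-A_1\big(\tfrac1k+\tfrac1n\big)\cos(k+n)x\Big]h(x)\,\mathrm{d}x ,
\end{equation}
where $h=(f_m+g_m)\Phi/\Phi(\pi)$.

\emph{Step 2: the low mode.} We have $h=\Im(e^{imx}B)+\tilde r$, where $\tilde r$ obeys the same bounds as $r_m$. The amplitude satisfies $B(-x)=\overline{B(x)}$ and
\begin{equation}\label{B}
\Re B=\frac{\Phi}{\Phi(\pi)}+O\Big(\frac\lambda{m^2}\Big),\quad\Im B=O\Big(\frac\lambda m\Big)\quad\text{in }C^4,\qquad\Im B(\pi)=O\Big(\frac\lambda{m^3}\Big).
\end{equation}
The contribution of $\tilde r$ to \eqref{step1} is negligible. For the first term in the bracket this follows by an integration by parts. For the other terms it follows from $|\sin dx|\lesssim m^2/n$ and $\|\tilde r\|_{L^1}\lesssim\lambda m^{-4}$. The remaining terms with $A_1$ are negligible after two integrations by parts, because $A_1(\pm\pi)=0$.

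Let $I(\xi)=\int_{-\pi}^\pi e^{i\xi x}B$, which is real. Up to negligible terms, we have obtained
\begin{equation}\label{step2}
4\gamma_{nm}=I(m+d)-I(m-d)+I(m-n-k)-I(m+n+k).
\end{equation}

\emph{Step 3: the boundary terms.} Four integrations by parts give
$$
I(\xi)=2\Re\sum_{j=0}^3\frac{(-1)^je^{i\pi\xi}B^{(j)}(\pi)}{(i\xi)^{j+1}}+I_0(\xi),\qquad|I_0|+|I_0'|\lesssim\lambda\xi^{-4}
$$
for $|\xi|\geq m/2$. By \eqref{B}, this can be written as
$$
I(\xi)=\frac{2\sin\pi\xi}{\xi}+\frac{2p\cos\pi\xi}{\xi^2}+I_1(\xi)\sin\pi\xi+I_2(\xi)\cos\pi\xi+I_0(\xi),
$$
where $|I_1|\lesssim\lambda m^{-3}$ and $|I_2|+|\xi I_2'|\lesssim\lambda m^{-3}|\xi|^{-1}$.

At the four points in \eqref{step2} we have $|\sin\pi\xi|=|\sin\pi k|$, so $I_1$ is negligible. At the last two points $|\xi|\geq n$, so $I_0$ and $I_2$ are negligible there. At the first two points $\cos\pi\xi$ takes the same value. Hence $I_0$ and $I_2$ enter only through differences, which are $O(\lambda dm^{-4})$ and thus negligible.

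The two explicit terms give $\gamma_{nm}=\frac12(-1)^{n+m}[\Lambda(k)\sin\pi k-p\Lambda'(k)\cos\pi k]$ up to negligible terms, where
$$
\Lambda(k)=\frac{2k}{k^2-(n-m)^2}-\frac{2k}{k^2-(n+m)^2}=\frac{8knm}{4n^2m^2-(k^2-n^2-m^2)^2}.
$$
At our value of $k$, both $\Lambda(k)/k$ and $\Lambda'(k)$ equal $\frac2{nm}[1+O(\lambda m^{-2})]$. The lemma follows.
\end{proof}

The function $M$ is small when $n^2+m^2$ is a perfect square. The next lemma shows that it stays away from zero even at these Pythagorean frequencies.

\begin{lemma}\label{lem-M}
Let $\tau=j+2c+\vartheta$, where $j\geq2$ is an integer and $|\vartheta|\leq\lambda/4$. Then $|M(\tau)|\gtrsim\lambda(1+k|\sin\pi k|)$. If $j$ is not a square, the factor $\lambda$ can be omitted.
\end{lemma}

\begin{proof}
We have $k^2=j+c+\vartheta$. If $j$ is not a square, then $|k^2-l^2|\geq\frac12$ for every integer $l$. Hence $k|\sin\pi k|\gtrsim1$, while $p=O(\lambda)$. If $j=l^2$, then $k\sin\pi k=(-1)^l\frac\pi2(c+\vartheta)+O(\lambda^2)$. By \eqref{p-c}, the dependence on $S$ cancels:
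$$
(-1)^lM(\tau)=\tfrac\pi2(c+\vartheta)-p+O(\lambda^2)=\tfrac\pi2(\vartheta-\lambda)+O(\lambda^2).\qedhere
$$
\end{proof}

\subsection{Proof of Theorem \ref{thm-fgr}}

Lemmas \ref{lem-coupling} and \ref{lem-M} give
\begin{equation}\label{ratio}
\frac{\gamma_{nm}}{M(\tau_n+\tau_m)}=\frac{(-1)^{n+m}}{nm}(1+\epsilon_{nm}),\qquad|\epsilon_{nm}|\lesssim\frac1{\min(n,m)},\qquad|\epsilon_{nn}|\leq\frac12 .
\end{equation}
The last bound holds because $2n^2$ is never a square. From here on, constants may depend on $N$, $K$ and the compact set of frequencies.

Choose $\chi_0\in C_c^\infty(-\frac14,\frac14)$ equal to $1$ on $[-\frac18,\frac18]$, and put
$$
\chi(\tau)=\sum_{j\geq2}\chi_0\big((\tau-j-2c)/\lambda\big).
$$
The time frequencies of $q$ are $\pm(\tau_n+\tau_m)$ and $\tau_n-\tau_m$. The sums $\tau_n+\tau_m$ lie within $O(\lambda^2)$ of $\mathbb Z+2c$, and the differences lie within $O(\lambda^2)$ of $\mathbb Z$. By \eqref{T-range} and \eqref{p-c}, $\lambda\leq|2c|\leq7\lambda$. Hence $\chi=1$ at the positive sums, and $\chi=0$ near all other frequencies of $q$.

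All derivatives of $M$ of positive order are bounded on $[1,\infty)$. By Lemma \ref{lem-M}, the multiplier $\chi/(\Phi(\pi)M)$ is therefore regular. Put $b_n=(-1)^na_n/n$, which is a summable sequence. By \eqref{ratio}, this multiplier maps $\cR_\lambda q$ to
\begin{equation}\label{filtered}
\Big(\sum_nb_ne^{-i\tau_nt}\Big)^2+\sum_{n,m}\epsilon_{nm}b_nb_me^{-i(\tau_n+\tau_m)t}.
\end{equation}
This is clear for finite sums, and it follows in general by continuity.

Since $\tau_{n+1}-\tau_n\geq2$, Ingham's inequality \cite{Ingham} gives $\|\sum c_ne^{-i\tau_nt}\|_{L^2(-\pi,\pi)}\asymp\|(c_n)\|_{\ell^2}$. By the Cauchy--Schwarz inequality, the first term of \eqref{filtered} has norm $\gtrsim\|b\|^2_{\ell^2}$ in $L^2(-\pi,\pi)$. In the second term we fix the smaller index and apply Ingham's inequality in the larger one. With $\mathcal N=\|\langle t\rangle^{-K}\cR_\lambda q\|_{L^2}$, we obtain
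\begin{equation}\label{compact}
\|b\|^2_{\ell^2}\lesssim\mathcal N+\|b\|_{\ell^2}\sum_m\frac{|b_m|}{m}.
\end{equation}

The last term is removed by a compactness--uniqueness argument, as in control theory \cite{BLR}. Suppose that $\|b\|_{\ell^2}=1$ and $\mathcal N\to0$ along a sequence of solutions and frequencies. We may assume that the frequencies converge and that $b$ converges weakly in $\ell^2$ to some $b^\infty$. By \eqref{compact}, $b^\infty\neq0$. Let $l$ be the least index with $b^\infty_l\neq0$.

Apply to \eqref{filtered} a smooth multiplier equal to $1$ for $\tau\leq2l^2+1$ and to $0$ for $\tau\geq2l^2+2$. The result is $O(\mathcal N)$ in $L^2(-\pi,\pi)$. It consists of a fixed finite number of terms. Each term except the one with $n=m=l$ has an index less than $l$, and hence tends to zero. Thus $(1+\epsilon_{ll})b_l^2\to0$, which contradicts \eqref{ratio}. We conclude that $\|b\|^2_{\ell^2}\lesssim\mathcal N$, and Theorem \ref{thm-fgr} follows from \eqref{expansion}. \qed

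\section{Asymptotic stability of the symmetric state}\label{sec-nonlinear}

Here we prove Theorem \ref{thm-main}. The odd part $u$ produces an even response of the size $\|u\|^2_{L^2}$, which may be much larger than $\|u\|^2_{H^{-1}}$. We first subtract the localized part of this response. The remainder is driven only by the radiation amplitude and by errors of higher order. We then close the estimates by using Theorem \ref{thm-fgr} and \eqref{interp}.

Constants may now depend on $N$ and $\lambda_0$. They do not depend on $\delta$, on time, or on the parameters $A$, $R$, $T_0$ introduced below. We put $\beta=\sqrt{\lambda_0}/2$ and restrict $\lambda$ to a small fixed interval around $\lambda_0$.

\subsection{Modulation equations}

By \eqref{orbital} and the choice of $\zeta$, the equation $\int\zeta\Psi_{\rm even}=e^{i\theta}\int\zeta\Phi_\lambda$ defines $C^1$ functions $\theta(t)$ and $\lambda(t)$. This gives the decomposition
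$$
\Psi=e^{i\theta}(\Phi_\lambda+w+u),\qquad\int\zeta w=0,\qquad\|w\|_{H^1}+\|u\|_{H^1}+|\lambda-\lambda_0|\lesssim\delta
$$
for all $t\in\R$, with $w$ even and $u$ odd. Let $\vartheta=\theta'-\lambda$ and $q=u^2+2|u|^2$. The nonlinear terms for $r=w+u$ are $2\Phi(r^2+2|r|^2)+2|r|^2r$. Separating even and odd parts, we find
\begin{align}
\cL_{\lambda(t)}w&=2\Phi q+\mathcal N_e-\vartheta w-\vartheta\Phi+i\lambda'\partial_\lambda\Phi,&|\mathcal N_e|&\lesssim|w|^2+|w||u|^2,\label{w-eq}\\
\cL_{\lambda(t)}u&=\mathcal N_o-\vartheta u,&|\mathcal N_o|&\lesssim|w||u|+|u|^3.\label{u-eq}
\end{align}
On the tail, $\mathcal N_e=2\Phi(w^2+2|w|^2)+2|w|^2w$. Let $\cK_\lambda$ be the real span of $\Phi_\lambda$ and $i\partial_\lambda\Phi_\lambda$. It corresponds to $\sigma_3\cG$ in the vector notation, and an element $\kk\in\cK_\lambda$ is determined by $\int\zeta\kk$. Testing \eqref{w-eq} with $\zeta$ gives
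\begin{equation}\label{mod}
|\vartheta|+|\lambda'|\lesssim\|w\|_{L^2(0,\pi)}+\|u\|^2_{L^2}\lesssim\delta .
\end{equation}

For a function $h$ of time, let $h^*(s)=\|\langle t-s\rangle^{-3}h\|_{L^2_t}$. For a function with values in a Hilbert space, we write $h=O_s(m)$ if
$$
\|h\|_{L^2(s-L,s+L)}\leq CL^Km\quad\text{for all }L\geq1,
$$
where $C$ and $K$ are independent of $s$ and $\delta$. Regular multipliers preserve this property. The exponent $K$ may change from line to line. Define
$$
b(t)=\|u(t)\|^2_{H^{-1}},\qquad a(t)=\big[(\|u\|^4_{L^2})^*(t)\big]^{1/2}.
$$
By the definition and \eqref{interp},
\begin{equation}\label{a-prop}
a(t)\lesssim\langle t-s\rangle^{3/2}a(s),\qquad a\lesssim\delta^2,\qquad a^2\lesssim\delta^2b^* .
\end{equation}
By \eqref{u-eq}, $|iu_t+u_{xx}|\lesssim|u|$. Hence the values of $\|u\|_{L^2}$ on a unit time interval are comparable, and \eqref{strichartz} yields
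\begin{equation}\label{u-bound}
\|u(s)\|^2_{L^2}+\|u\|^2_{L^4((s-1,s+1)\times(0,\pi))}\lesssim a(s),\qquad q=O_s(a(s))\ \text{ in }L^2(0,\pi).
\end{equation}

\subsection{The localized response}

We denote the multiplier with the symbol $P(\tau)$ also by $P$.

\begin{lemma}\label{lem-z}
For each constant $\lambda$ near $\lambda_0$ there is an even function $z_\lambda(t,x)$, smooth in $\lambda$, such that $\int\zeta z_\lambda=0$ and
$$
\cL_\lambda z_\lambda-2\Phi_\lambda q+(\cR_\lambda q)\,\dirac-\tilde g_\lambda\in\cK_\lambda,\qquad|\tilde g_\lambda|\lesssim e^{-\beta x}\|\partial_tPq(t)\|_{L^2}.
$$
Moreover,
\begin{gather}
|z_\lambda|+|\partial_\lambda z_\lambda|\lesssim e^{-\beta x}a(t),\label{z-point}\\
\sup_\lambda\big(\|z_\lambda\|_{H^1}+|\cR_\lambda q|+|\partial_\lambda\cR_\lambda q|\big)=O_s(a(s)).\label{z-mean}
\end{gather}
\end{lemma}

\begin{proof}
We take $z_\lambda=z^{\rm lo}+z^{\rm hi}$. At each time, $z^{\rm lo}$ is defined by the stationary problem
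$$
L_+\Re z^{\rm lo}+iL_-\Im z^{\rm lo}-2\Phi Pq\in\cK_\lambda,\qquad\int\zeta z^{\rm lo}=0 .
$$
This problem is uniquely solvable, since $L_+$ is invertible, $\ker L_-$ is spanned by $\Phi$, and \eqref{slope} holds. On the tail, $z^{\rm lo}$ is a combination of $\Phi'$, $\partial_\lambda\Phi$, $\Phi$ and a solution of $L_-y=\partial_\lambda\Phi$ of the size $O(x^2\Phi)$. Hence $z^{\rm lo}$, $z^{\rm lo}_x$ and their $\lambda$-derivatives are $O(e^{-\beta x}\|Pq(t)\|_{L^2})$. By \eqref{u-bound}, $\|Pq(t)\|_{L^2}\lesssim a(t)$. We put $\tilde g_\lambda=-i\partial_tz^{\rm lo}$.

Extend the operator of Lemma \ref{lem-solver} to negative $\tau$ by $Z(-\tau)=\sigma_1Z(\tau)\sigma_1$. Apply the multiplier $(1-P(\tau))(1-\Pi)Z(\tau)$ to $2\Phi(q,\bar q)$. Since $Z(\tau)$ is real, the result has the form $(z^{\rm hi},\overline{z^{\rm hi}})$. The equation for $z_\lambda$ follows from \eqref{rad} and \eqref{duality}. By \eqref{Z-bounds} and Cauchy's estimates, this multiplier and its $\lambda$-derivatives are regular from $L^2(0,\pi)$ to $H^1(0,\infty)$. This gives \eqref{z-mean}, where the supremum is controlled by the Sobolev inequality in $\lambda$.

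It remains to prove \eqref{z-point} for $z^{\rm hi}$, and for this we may omit $\Pi$. For fixed $x$, the part $Z-(f_0,0)$ gains $\frac34$ of a time derivative by \eqref{Z-bounds}. The embedding $H^{3/4}\subset L^\infty$ in time bounds its contribution by $e^{-x/2}a(t)$. The part $f_0$ is an integral operator. Up to a constant factor, its kernel is
$$
\int_0^\infty(1-P(k^2))\,e^{-ik^2t}\sin(k(y-x))\,dk=O(|t|^{-1/2}\langle t\rangle^{-4}),\qquad0\leq x\leq y\leq\pi .
$$
Here we used van der Corput's lemma for $|t|\leq\pi$ and integration by parts for $|t|\geq\pi$. Since $\|q(t)\|_{L^1}\lesssim a(t)$, this part is $O(a(t))$ by \eqref{a-prop}. The same proof applies to $\partial_\lambda z^{\rm hi}$.
\end{proof}

We now insert the modulated frequency and set
$$
z(t)=z_{\lambda(t)}(t),\qquad\rho(t)=(\cR_{\lambda}q)(t)\big|_{\lambda=\lambda(t)},\qquad v=w-z,\qquad\nu(t)=\|e^{-\beta x/2}v(t)\|_{H^1(0,\infty)}.
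$$
Then $\int\zeta v=0$, $|v|\lesssim\delta$ and $\|v\|_{H^1}=O_s(\delta)$. By \eqref{mod} and \eqref{z-point},
\begin{equation}\label{mod2}
\|w\|_{L^\infty(0,\pi)}+|\vartheta|+|\lambda'|\lesssim a+\nu .
\end{equation}
All errors will be measured by
$$
\err:=a\,\big(a+\nu+\nu^*+\|u\|^2_{L^4}\big).
$$
Let $P_-$ be a smooth multiplier equal to $1$ for $\tau\leq\frac34$ and to $0$ for $\tau\geq1$.

\begin{lemma}\label{lem-freeze}
For every $s\in\R$,
$$
\|\partial_tPq(s)\|_{L^2}\lesssim\err(s),\qquad P_-\rho=O_s(\err(s)),\qquad b(s)\lesssim\rho^*(s)+\err(s).
$$
\end{lemma}

\begin{proof}
Let $u_s$ solve $\cL_{\lambda(s)}u_s=0$ with $u_s(s)=u(s)$, and let $q_s=u_s^2+2|u_s|^2$. Put $m=a(s)+\nu^*(s)$, and take all norms over $|t-s|\leq L$. By \eqref{mod2}, $|\lambda(t)-\lambda(s)|\lesssim L^Km$. By \eqref{u-eq}, the function $h=\cL_{\lambda(s)}(u-u_s)$ satisfies
$$
|h|\lesssim\big(a+\nu+|\lambda-\lambda(s)|\big)|u|+|u|^3 .
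$$
H\"older's inequality and \eqref{u-bound} give $\|h\|_{L^{4/3}_{t,x}}\lesssim L^Ka(s)^{1/2}m$.

Let $y$ solve $-iy_t-y_{xx}=h$ with $y(s)=0$. By \eqref{strichartz}, its norm in $L^\infty_tL^2_x\cap L^4_{t,x}$ is $O(L^Ka(s)^{1/2}m)$. The function $u-u_s-y$ solves the linearized equation with zero data and a source of the size $O(|y|)$. The odd linearized flow is bounded in $L^2$ by \eqref{expansion}. Thus $u-u_s-y$ obeys the same bound, first in $L^\infty_tL^2_x$ and then in $L^4_{t,x}$ by \eqref{strichartz}. It follows that
$$
q-q_s=O_s(a(s)m).
$$
With \eqref{z-mean} and the bound on $\lambda(t)-\lambda(s)$, this also gives
$$
\rho-\cR_{\lambda(s)}q_s=O_s(a(s)m).
$$

The only frequency of $q_s$ in $[-\frac32,\frac32]$ is zero, so that $\partial_tPq_s=0$. By \eqref{rad}, $P_-\cR_{\lambda(s)}q_s=0$. Since $a(s)m\leq\err(s)$, the first two claims follow. The third claim is Theorem \ref{thm-fgr} applied to $u_s(s+\cdot)$ with a sufficiently large $K$.
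\end{proof}

Subtracting the equation for $z$ from \eqref{w-eq}, we obtain
\begin{equation}\label{v-eq}
\cL_{\lambda(t)}v=\rho\,\dirac+G+\kk,\qquad G=\mathcal N_e-\vartheta w-\tilde g_\lambda+i\lambda'\partial_\lambda z_\lambda,\qquad\kk(t)\in\cK_{\lambda(t)} .
\end{equation}
Lemmas \ref{lem-z}, \ref{lem-freeze} and the bounds \eqref{mod}, \eqref{mod2} imply
\begin{equation}\label{G-bound}
|G|\lesssim\delta|v|+a|u|^2+e^{-\beta x}\err,\qquad|\kk|\lesssim e^{-\beta x}(\nu+\err).
\end{equation}
The bound on $\kk$ comes from testing \eqref{v-eq} with $\zeta$. On the tail, every term of $G$ other than $2|v|^2v-\vartheta v$ has an exponentially decaying factor. Therefore
\begin{equation}\label{tail}
iv_t+v_{xx}-\theta'v+2|v|^2v=G_0,\qquad|G_0|\lesssim e^{-\beta x}(|v|+\nu+\err),\qquad x>\pi .
\end{equation}

\subsection{Virial and smoothing estimates}

Let $A$ be large, and assume that $\delta\leq A^{-2}$ and $T_0\geq A^2$. Define
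$$
\tilde v=e^{-x/(2A)}v,\qquad\Sigma(t)=\|\tilde v_x\|_{L^2(0,\infty)}+\|v\|_{L^2(0,\pi)}.
$$
Then $|\tilde v|\lesssim\langle x\rangle^{1/2}\Sigma$. For every $R>\pi$, this implies
\begin{equation}\label{Sigma}
\nu+\|v_x\|_{L^2(0,2A)}+A^{-1}\|v\|_{L^2(0,2A)}\lesssim\Sigma,\qquad\nu\lesssim\|v\|_{H^1(0,R)}+e^{-\beta R/8}\Sigma .
\end{equation}

To keep the time integrals finite, we use the weight $\eta(t)=\eta_0(t/T_0)$, where $\eta_0(t)=(t-\sin t)/t^3\asymp\langle t\rangle^{-2}$. It satisfies $|\eta'|\lesssim\eta/T_0$, and its Fourier transform is supported in $|\tau|\leq1/T_0$. Write $\wn{h}=\|\eta h\|_{L^2(\R)}$. This norm is finite for $\Sigma,\nu,\rho,b$ and $\err$. Since $\eta(t)\lesssim\langle t-s\rangle^2\eta(s)$, we have $\wn{h^*}\lesssim\wn{h}$. Hence \eqref{a-prop}, \eqref{u-bound} and Lemma \ref{lem-freeze} give
\begin{equation}\label{err-b}
\wn{\err}\lesssim\delta^2(\wn{b}+\wn{\nu}),\qquad\wn{P_-\rho}\lesssim\wn{\err},\qquad\wn{b}\lesssim\wn{\rho}+\wn{\err}.
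\end{equation}

\begin{lemma}\label{lem-virial}
We have $\wn{\Sigma}\lesssim A^{1/2}\delta+\wn{\nu}+\wn{\err}$.
\end{lemma}

\begin{proof}
Let $\chi_1$ be smooth, with $\chi_1=0$ for $x\leq\pi+1$ and $\chi_1=1$ for $x\geq x_1:=\pi+2$. Put $\psi=\chi_1A(1-e^{-x/A})$ and $\mathcal V=\Im\int\psi\bar vv_x$. After a mollification in $x$, equation \eqref{tail} gives
$$
\mathcal V'=2\int\psi'|v_x|^2-\frac12\int\psi'''|v|^2-\int\psi'|v|^4+\Re\int\overline{G_0}\,(2\psi v_x+\psi'v)
$$
in the sense of distributions. The last term is $O((\nu+\err)\Sigma)$, since $|\psi|\lesssim x$. In the other terms, the region $x<x_1$ contributes $O(\nu^2)$.

For $x>x_1$ we have $\psi'=e^{-x/A}$. An integration by parts shows that the two quadratic terms equal $2\int_{x_1}^\infty|\tilde v_x|^2+O(\nu^2)$. The quartic term is treated as in \cite{KMM}. With $\mathcal Q=\int_{x_1}^\infty e^{x/A}|\tilde v|^4$, an integration by parts gives
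$$
\mathcal Q\leq4A\int_{x_1}^\infty e^{x/A}|\tilde v|^3|\tilde v_x|\leq4A\|v\|_\infty\,\mathcal Q^{1/2}\,\Sigma .
$$
Thus $\mathcal Q\lesssim A^2\delta^2\Sigma^2\leq A^{-2}\Sigma^2$. For large $A$ we conclude that $\frac12\Sigma^2\leq\mathcal V'+C(\nu^2+\err^2)$.

Finally, $|\mathcal V|\lesssim A\|v\|^2_{H^1}$ has an integral of the size $O(A\delta^2)$ over each unit interval. Hence $|\int\eta^2\mathcal V'|\lesssim T_0^{-1}\int\eta^2|\mathcal V|\lesssim A\delta^2$.
\end{proof}

\begin{lemma}\label{lem-smoothing}
For every $R>\pi$ there is $C_R$, independent of $A$, $\delta$ and $T_0$, such that
$$
\wn{\rho}+\wn{\nu}\leq C_R\big(A^{-1/2}\wn{\Sigma}+\wn{\err}\big)+Ce^{-\beta R/8}\wn{\Sigma}
$$
whenever $A\geq R$.
\end{lemma}

\begin{proof}
Let $\chi_A(x)=\chi_2(x/A)$, where $\chi_2$ is smooth, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Let $\kk_0\in\cK_{\lambda_0}$ have the same coordinates as $\kk$, and put $\rho_+=\rho-P_-\rho$. By \eqref{v-eq},
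\begin{equation}\label{cut}
\cL_{\lambda_0}(\eta\chi_Av)=\eta\big[\rho_+\dirac+\kk_0+(P_-\rho)\dirac+G_1+G_2\big].
\end{equation}
Here $G_1$ collects $\chi_A\kk-\kk_0$ and the part of $\chi_AG$ bounded by $a|u|^2+e^{-\beta x}\err$ in \eqref{G-bound}. The term $G_2$ is supported in $[0,2A]$. It collects $-2\chi_A'v_x-\chi_A''v$ and terms of the size $O((\delta+T_0^{-1})|v|)$. By \eqref{G-bound} and \eqref{Sigma},
$$
\|e^{\beta x/2}G_1\|_{L^2}+A^{1/2}\|G_2\|_{L^2}\lesssim\err+A^{-1/2}\Sigma .
$$
The two norms on the left are Hilbert norms, and they dominate the $L^1$ norms of $G_1$ and $G_2$.

Write \eqref{cut} in the vector notation and take the Fourier transform in time. The transform of $\eta\rho_+$ is supported in $\tau\geq\frac12$, and that of its conjugate is supported in $\tau\leq-\frac12$. Thus Lemma \ref{lem-apriori} applies for almost every $\tau$. Plancherel's identity gives
$$
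\wn{\rho_+}+\big\|\,\|v\|_{H^1(0,R)}\big\|_\eta\leq C_R\big(\wn{P_-\rho}+\wn{\err}+A^{-1/2}\wn{\Sigma}\big).
$$
The lemma now follows from \eqref{Sigma} and \eqref{err-b}.
\end{proof}

\subsection{Proof of Theorem \ref{thm-main}}

For small $\delta$, \eqref{err-b} implies
$$
\wn{\err}\lesssim\delta^2(\wn{\rho}+\wn{\nu}),\qquad\wn{b}\lesssim\wn{\rho}+\wn{\nu}.
$$
Insert Lemma \ref{lem-virial} into Lemma \ref{lem-smoothing}. We choose $R$ large, then $A$ large, and then $\delta_*$ small, so that all terms containing $\wn{\nu}$ or $\wn{\err}$ on the right are absorbed. This gives $\wn{\rho}+\wn{\nu}\lesssim A^{1/2}\delta$, uniformly in $T_0$. Letting $T_0\to\infty$, we obtain
\begin{equation}\label{final}
\int_\R(b^2+\nu^2+\err^2)\,dt\leq C\delta^2 .
\end{equation}
In particular, \eqref{odd-decay} holds.

The functions $u$ and $w$ are bounded in $H^1$, and by \eqref{w-eq}--\eqref{mod} their time derivatives are bounded in the dual space. Hence they are uniformly continuous in time with values in $L^2$. By \eqref{final}, $b(t)\to0$ as $t\to+\infty$. By interpolation, $u(t)\to0$ uniformly. Then $a(t)\to0$, and \eqref{z-point} shows that $z(t)\to0$ in $L^2\cap L^\infty$. Since $w=v+z$, the bound \eqref{final} gives
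$$
\int_t^{t+1}\|e^{-\beta x/2}w\|^2_{L^2}\to0 .
$$
By uniform continuity and the $H^1$ bound, $w(t)\to0$ uniformly on compact sets. By \eqref{mod}, $\vartheta(t)\to0$.

It remains to show that $\lambda(t)$ converges. With $\chi_1$ as in Lemma \ref{lem-virial}, these limits and the conservation of mass give
$$
\|\Psi(0)\|^2_{L^2(\Gamma_N)}=\mu(\lambda(t))+\int\chi_1|v(t)|^2\,dx+o(1).
$$
By \eqref{tail},
$$
\frac{d}{dt}\int\chi_1|v|^2=2\Im\int\chi_1'\bar vv_x+2\Im\int\chi_1\bar vG_0=O(\nu^2+\err^2),
$$
which is integrable by \eqref{final}. Hence $\mu(\lambda(t))$ converges. By \eqref{slope}, $\lambda(t)$ converges to some $\lambda_+$, and $|\lambda_+-\lambda_0|\lesssim\delta$. Finally, $\theta'=\lambda+\vartheta\to\lambda_+$, and $e^{-i\theta}\Psi=\Phi_\lambda+w+u\to\Phi_{\lambda_+}$ uniformly on compact sets. This proves Theorem \ref{thm-main}. \qed

\end{document}
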